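\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\im}{\mathrm{Im}}

\title{Bott generators of polynomial size}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The standard lattice models of the strong phases in Kitaev's periodic table come from Clifford modules, and their number of bands is exponential in the dimension $d$. We prove that polynomially many bands suffice: in all ten symmetry classes, the generator is realized by a nearest-neighbour Hamiltonian with $d^{O(1)}$ bands and relative gap $d^{-O(1)}$. Similarly, the Bott generator on a sphere is represented by an affine matrix pencil of polynomial size, although a homogeneous pencil must have exponential size. As applications, we obtain second order elliptic systems of non-zero degree with polynomially many equations, and the $\#\mathrm{P}$-hardness of the top Chern number.
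\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}
\label{sec:introduction}

\subsection{The size of the Bott generator}

Since the work of Atiyah, Bott and Shapiro \cite{A-B-S}, the generators of the $K$-groups of spheres have been written in terms of Clifford modules. The formulas have degree one in the variables, but the matrices are exponentially large. This happens in the following three settings.
\begin{itemize}
\item
Linear maps. The group $\pi_{2n-1}(GL(\C)) \cong \Z$ is generated by a linear map $\xi \mapsto \sum \xi_j \gamma_j$ with matrices of size $2^{n-1}$ (see \cite{Eck}). By a theorem of Adams, Lax and Phillips \cite{A-L-P}, no linear family of smaller matrices is invertible on $\R^{2n} \setminus \{0\}$.

\item
Elliptic systems. The symbol of an elliptic system of $N$ equations on $\R^{2n}$ has a degree in $\pi_{2n-1}(GL(\C))$. For a first order system, $N$ is divisible by $2^{n-1}$ \cite{A2}. The same holds for every odd order.

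\item
Lattice Hamiltonians. The strong phases in the periodic table of topological insulators and superconductors \cite{Kit,R-S-F-L} are realized by the Wilson--Dirac Hamiltonians
$$
H(k) = \sum_{j=1}^d \sin k_j \, \gamma_j + \Big( d - 1 - \sum_{j=1}^d \cos k_j \Big) \gamma_0.
$$
Without symmetry, and for even $d$, they have $2^{d/2}$ bands. This number is optimal among all the models with non-zero top Chern number whose values lie in a linear space of Hermitian matrices containing no non-zero singular matrix. Indeed, such a space must have dimension at least $d+1$, and \cite{A-L-P} applies.
\end{itemize}

Topology alone requires much less. The generator of $\pi_{2n-1}(GL(\C))$ comes from $U(n)$, and explicit representatives in this rank were given by Toda \cite{To}, Lundell \cite{Lu}, and P\"uttmann and Rigas \cite{P-R}. The stable ranges for the periodic table are also linear in $d$ \cite{K-Z}. These small representatives, however, come with no bound independent of the dimension on their algebraic degree or hopping range. One can reduce the degree to one by linearization \cite{A-B}, but this enlarges the matrices again. The formulas in \cite{To,Lu,P-R} are recursions of depth $n$, and we know of no subexponential bound for their linearizations.

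This leads to the following problem. \textit{Is an exponential size unavoidable once the Hamiltonian has only nearest-neighbour hopping, or once the elliptic system has bounded order?} We have not found it stated as a formal conjecture. To our knowledge, the smallest known solutions in large dimension are those given by Clifford modules, and the known lower bound is linear.

\subsection{The results of this paper}

We show that the answer is negative, and that the true order of growth is polynomial.

\subsubsection{Lattice Hamiltonians}

Fix one of the ten symmetry classes, and a generator of its group of strong phases in dimension $d$. We prove (Theorem \ref{thm:main}) that this generator is the class of a symmetric Hamiltonian
$$
H(k) = A_0 + \sum_{j=1}^d \big( A_j e^{ik_j} + A_j^* e^{-ik_j} \big)
$$
of size $N$ such that
\begin{align*}
N &\le C d^C, &
\lVert H(k) \rVert &\le 1, &
\lVert H(k)^{-1} \rVert &\le C d^C,
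\end{align*}
where $C$ is an absolute constant. In particular, all the weak invariants of $H$ vanish. Without symmetry, at least $d$ bands are necessary (Remark \ref{rem:lower_bound}), so the least number of bands is $d^{\Theta(1)}$. The statement is asymptotic. Our exponent is large, and we do not determine the optimal one.

The same construction shows that computing the top Chern number of a gapped nearest-neighbour Hamiltonian is $\#\mathrm{P}$-hard when $d$ is part of the input (Corollary \ref{cor:hardness}). This differs from the hardness results in \cite{I+}, which concern many-body Hamiltonians depending on two parameters.

\subsubsection{Pencils on spheres}

We also prove (Theorem \ref{thm:sphere}) that the Bott generator on the unit sphere $S^d \subset \R^{d+1}$ is represented by an affine pencil
$$
A_* + \xi_0 A_0 + \cdots + \xi_d A_d
$$
of size at most $Cd^C$. Thus a constant term removes the exponential bound of \cite{A-L-P}, even when the pencil is required to carry the generator. It follows that there are second order elliptic systems on $\R^{2n}$ of degree $\pm 2$ with at most $Cn^C$ equations (Corollary \ref{cor:elliptic}). There are also linear band crossings of unit charge whose multiplicity is polynomial in the dimension (Corollary \ref{cor:crossing}).

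\subsubsection{The method}

The product $(S^2)^n$ embeds in $\R^{2n+1}$ as a hypersurface, and carries a line bundle $L$ with $\int \ch(L) = \pm 1$. Hence the Bott generator of $\R^{2n+1}$ is the product of $L$ with the Bott generator of a single normal direction, and no large Clifford module is needed. This is a geometric form of Toda's construction \cite{To}, which uses the multiplication of complex projective spaces.

To control the size, we nest the spheres along a balanced binary tree, as Gromov did with circles in order to embed tori with polynomially bounded curvature \cite[\S 3]{Gr1}, \cite[\S 4.1]{Gr2}. The hypersurface is then defined by a formula of logarithmic depth. We embed $L$ into a trivial bundle by sections whose Gram matrix is a product of functions of three variables. Finally, formulas are converted into pencils by the classical linearization \cite{A-B,V1}, for which we keep track of the norms of the inverses. The anti-unitary symmetries are accommodated by placing `Quaternionic' line bundles at the leaves of the tree, and `Real' ones at the other nodes.

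\subsection{Outline of the paper}

In \S\ref{sec:K_theory}, we fix the notion of a gapped Hamiltonian and state the facts about $K$-theory that we use. In \S\ref{sec:cost}, we introduce the cost of a matrix function, and show how a function of small cost produces a small Hamiltonian. In \S\ref{sec:tube}, we construct Bott generators of small cost. The main theorem is proved in \S\ref{sec:lattice}, and the case of spheres is treated in \S\ref{sec:sphere}. Appendix \ref{sec:bernstein} contains the proof of an approximation lemma.

\medskip

Throughout, $C$ stands for an absolute constant, which may change from line to line. The norm of a matrix is the operator norm, and the norm of a matrix function is its supremum. We put $I = [-1, 1]$.


\section{Gapped Hamiltonian and $K$-theory}
\label{sec:K_theory}

This section contains no new result. We recall the ten symmetry classes, the description of their $K$-groups by triples, and the periodicity of the strong phases.

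\subsection{Symmetry class}

Let $\Z_2 = \{ \pm 1 \}$. Following \cite{F-M}, we describe a symmetry class by a subgroup $G \subset \Z_2 \times \Z_2$, with the two projections $\phi, c : G \to \Z_2$, and a normalized $2$-cocycle $\tau : G \times G \to \{ \pm 1 \}$. Up to equivalence there are ten classes. The one with trivial $G$ is called class A.

A \textit{twisted representation} is a finite-dimensional Hermitian vector space $V$ with operators $\rho(g)$ such that $\rho(g)\rho(h) = \tau(g, h)\rho(gh)$. Here $\rho(g)$ is unitary if $\phi(g) = 1$, and anti-unitary if $\phi(g) = -1$. Let $\T^d = (\R/2\pi\Z)^d$. The group $G$ acts on the functions $Y : \T^d \to \mathrm{End}(V)$ by
$$
(g \cdot Y)(k) = c(g) \rho(g) Y(\phi(g)k) \rho(g)^{-1}.
$$

\begin{dfn}
A \textit{Hamiltonian} on $V$ is a continuous $G$-invariant function $H$ on $\T^d$ whose values are Hermitian operators on $V$. Its \textit{number of bands} is $\dim V$. It is \textit{gapped} if every $H(k)$ is invertible. It is \textit{nearest-neighbour} if it is an affine function of $(\cos k_j, \sin k_j)_{1 \le j \le d}$.
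\end{dfn}

\subsection{Triple}

For a compact space $X$ with an involution, one defines twisted vector bundles and gapped Hamiltonians on them in the same way. A \textit{triple} $(E, H_0, H_1)$ consists of such a bundle of finite rank and two gapped Hamiltonians. The triples, modulo those in which $H_0$ and $H_1$ are homotopic through gapped Hamiltonians, form an abelian group $\K(X)$ under the direct sum. For locally compact $X$, we take the reduced group of the one-point compactification.

We use the following facts, for which we refer to \cite[Chapter III]{Kar}, \cite{Kit}, \cite{F-M} and \cite[\S 3, \S 4]{Go}.
\begin{itemize}
\item[(K1)]
For each class, there is an integer $j$ and a natural isomorphism of $\K(X)$ with $KR^{-j}(X)$ if $\phi$ is non-trivial, and with $K^{-j}(X)$ if $\phi$ is trivial. The tensor product of a triple with a `Real' (resp.\ complex) vector bundle corresponds to the usual product.

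\item[(K2)]
Each element of $\K(\T^d)$ has the form $[V, H_0, H_1]$, where $V$ is a twisted representation, $H_0$ is constant, and $H_0^2 = H_1^2 = 1$.
\end{itemize}

\subsection{Strong phase}

Let $\Omega^d = (-\pi, \pi)^d \subset \T^d$, with the involution $k \mapsto -k$. The $(1,1)$-periodicity of Atiyah \cite{A1} gives $KR^{-j}(\Omega^d) \cong KO^{d-j}(\pt)$, compatibly with the products and with the forgetful map to complex $K$-theory. Hence $\K(\Omega^d)$ is $\Z$, $\Z_2$ or $0$, which is the periodic table. A \textit{strong generator} will mean the image of a generator of this group under the extension map $\K(\Omega^d) \to \K(\T^d)$.

The Bott periodicity for $KO$ and $K$ then gives the following. We write $\int \ch$ for the integral of the top component of the Chern character.
\begin{itemize}
\item[(K3)]
The forgetful map $KR(\Omega^{8m}) \to K(\Omega^{8m}) \cong \Z$ is bijective. If $\beta \in KR(\Omega^{8m})$ satisfies $\int \ch(\beta) = \pm 1$, then the external product with $\beta$ is an isomorphism $\K(\Omega^e) \to \K(\Omega^{8m+e})$ for every $e \ge 0$ and every class.
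\end{itemize}


\section{Cost of a matrix function}
\label{sec:cost}

In this section, $X$ is a compact subset of a Euclidean space. A matrix function on $X$ is called \textit{affine} if it is the restriction of an affine map. We regard $\T^d$ as a subset of $\R^{2d}$ by means of $\cos k_j$ and $\sin k_j$.

\subsection{Realization}

\begin{dfn}
A \textit{realization} of a matrix function $F$ on $X$ is an expression $F = BA^{-1}B'$, where $A$ is an affine function of size $N \ge 1$ which is invertible on $X$, and $B, B'$ are constant matrices. It has \textit{cost at most $K$} if
\begin{align*}
N, \ \lVert B \rVert, \ \lVert B' \rVert, \ \lVert BA^{-1} \rVert, \ \lVert A^{-1}B' \rVert &\le K, &
\lVert A \rVert, \ \lVert A^{-1} \rVert &\le K^2.
\end{align*}
We write $\kappa(F) \in [1, \infty]$ for the infimum of such $K$ over all the realizations of $F$.
\end{dfn}

The different exponents of $K$ are chosen so that the cost is subadditive for products.

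\begin{lem} \label{lem:rules}
The following hold.
\begin{itemize}
\item[(a)]
If $F$ is affine of size $p \times q$ and $\lVert F \rVert \le 1$, then $\kappa(F) \le p + q$.

\item[(b)]
$\kappa(F_1 + F_2) \le \kappa(F_1) + \kappa(F_2)$.

\item[(c)]
If $\lVert F_1 \rVert, \lVert F_2 \rVert \le 1$, then $\kappa(F_1F_2) \le \kappa(F_1) + \kappa(F_2)$.

\item[(d)]
For constant matrices $a$ and $b$, we have $\kappa(aFb) \le \max\{ 1, \lVert a \rVert, \lVert b \rVert \} \kappa(F)$.

\item[(e)]
$\kappa(F \otimes 1_w) \le w \kappa(F)$ and $\kappa(\overline{F}) = \kappa(F)$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), we use
$$
F = \begin{pmatrix} 1 & 0 \end{pmatrix}
\begin{pmatrix} 1 & -F \\ 0 & 1 \end{pmatrix}^{-1}
\begin{pmatrix} 0 \\ 1 \end{pmatrix}.
$$
Let $F_i = B_iA_i^{-1}B_i'$ be realizations of cost at most $K_i$. For (b), we take $A = A_1 \oplus A_2$, and juxtapose the $B_i$ and the $B_i'$. For (c), we take
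\begin{align*}
A &= \begin{pmatrix} A_1 & -B_1'B_2 \\ 0 & A_2 \end{pmatrix}, &
B &= \begin{pmatrix} B_1 & 0 \end{pmatrix}, &
B' &= \begin{pmatrix} 0 \\ B_2' \end{pmatrix}.
\end{align*}
The upper right block of $A^{-1}$ is $(A_1^{-1}B_1')(B_2A_2^{-1})$. Therefore $BA^{-1}B' = F_1F_2$, and both $\lVert A \rVert$ and $\lVert A^{-1} \rVert$ are at most $\max\{ K_1, K_2 \}^2 + K_1K_2 \le (K_1 + K_2)^2$. The matrices
\begin{align*}
BA^{-1} &= \begin{pmatrix} B_1A_1^{-1} & F_1B_2A_2^{-1} \end{pmatrix}, &
A^{-1}B' &= \begin{pmatrix} A_1^{-1}B_1'F_2 \\ A_2^{-1}B_2' \end{pmatrix}
\end{align*}
have norm at most $K_1 + K_2$. For (d), we replace $B$ and $B'$ by $aB$ and $B'b$. For (e), we apply the operation in question to $A$, $B$ and $B'$.
\end{proof}

\subsection{Approximation}

For $0 < \epsilon \le 1$, we put
$$
\kappa_\epsilon(F) = \inf \{ \kappa(\tilde{F}) \mid \lVert \tilde{F} - F \rVert \le \epsilon \}.
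$$

\begin{lem} \label{lem:approximation}
Let $f_1, \ldots, f_r$ be scalar functions on $X$ with $\lvert f_i \rvert \le 1$.
\begin{itemize}
\item[(a)]
$\kappa_\epsilon(\sum f_i) \le \sum \kappa_{\epsilon/r}(f_i)$ and $\kappa_\epsilon(\prod f_i) \le \sum \kappa_{\epsilon/(2r)}(f_i)$.

\item[(b)]
For a function $F$ of size $w \times w$, we have $\kappa_\epsilon(F) \le \sum_{\alpha, \beta} \kappa_{\epsilon/w}(F_{\alpha\beta})$.

\item[(c)]
Suppose that $r \le 3$ and that the $f_i$ are real. If $g : I^r \to \C$ is $\Lambda$-Lipschitz, with $\Lambda \ge 1$ and $\lvert g \rvert \le 1$, then
$$
\kappa_\epsilon(g(f_1, \ldots, f_r)) \le C (\Lambda/\epsilon)^{11} \max_i \kappa_{\epsilon/(8\Lambda)}(f_i).
$$
\end{itemize}
\end{lem}

\begin{proof}
If $\lvert \tilde{f} - f_i \rvert \le \delta$, then $\tilde{f}/(1 + \delta)$ has modulus at most $1$, lies within $2\delta$ of $f_i$, and costs no more than $\tilde{f}$. With this remark, (a) and (b) follow from Lemma \ref{lem:rules}. We prove (c) in Appendix \ref{sec:bernstein}.
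\end{proof}

\subsection{Linearization with symmetry}

The approximations above need not be Hermitian or symmetric. The next proposition restores both properties. In class A, the notion of a Hamiltonian makes sense on any $X$.

\begin{prop} \label{prop:linearization}
Suppose that $X = \T^d$ and the class is arbitrary, or that $X$ is arbitrary and the class is A. Let $H_*$ be a Hamiltonian on $V$ with $H_*^2 = 1$, and let $K > \kappa_{1/2}(H_*)$. Then there are a twisted representation $W$ with $\dim W \le 8K$, and an affine gapped Hamiltonian $H$ on $V \oplus W$, such that:
\begin{itemize}
\item[(i)]
$\lVert H \rVert \le 3K^2$ and $\lVert H^{-1} \rVert \le 18K^8$.

\item[(ii)]
$H$ is homotopic through gapped Hamiltonians to $H_* \oplus \epsilon_W$, where $\epsilon_W$ is constant.
\end{itemize}
\end{prop}

\begin{proof}
Choose $F$ with $\lVert F - H_* \rVert \le 1/2$ and a realization $F = BA^{-1}B'$ of cost at most $K$. Let $N$ be the size of $A$, and put $U = \C^N \oplus \C^N$. We define
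\begin{align*}
\Delta &= - \begin{pmatrix} 0 & A^* \\ A & 0 \end{pmatrix} : U \to U, &
R &= \frac{1}{\sqrt{2 \lvert G \rvert}} \begin{pmatrix} B & B'^* \end{pmatrix} : U \to V.
\end{align*}
Then $-R\Delta^{-1}R^* = (F + F^*)/(2\lvert G \rvert)$.

Let $W = \bigoplus_{g \in G} U_g$ be the twisted representation induced from $U = U_1$. Explicitly, there are isometries $\iota_g : U \to U_g$, linear or anti-linear according to $\phi(g)$, such that $\rho(h)\iota_g = \tau(h, g)\iota_{hg}$. We extend
$$
Y = \begin{pmatrix} 0 & R \\ R^* & \Delta \end{pmatrix}
$$
from $V \oplus U_1$ to $V \oplus W$ by zero, and put
$$
H = \sum_{g \in G} g \cdot Y = \begin{pmatrix} 0 & \mathbf{R} \\ \mathbf{R}^* & \mathbf{\Delta} \end{pmatrix}.
$$
This is an affine Hamiltonian. Since $g \cdot Y$ is supported on $V \oplus U_g$, the block $\mathbf{\Delta}$ is the direct sum of the $g \cdot \Delta$. Thus $\lVert \mathbf{\Delta}^{\pm 1} \rVert \le K^2$ and $\lVert \mathbf{R} \rVert \le 2K$. The Schur complement of $\mathbf{\Delta}$ in $H$ is
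$$
\Sigma = -\mathbf{R}\mathbf{\Delta}^{-1}\mathbf{R}^*
= \frac{1}{\lvert G \rvert} \sum_{g \in G} g \cdot \frac{F + F^*}{2}.
$$
Because $H_*$ is Hermitian and invariant, we have $\lVert \Sigma - H_* \rVert \le 1/2$. Hence $\Sigma$ is invertible, with $\lVert \Sigma^{-1} \rVert \le 2$. The block factorization of $H$ now gives $\lVert H^{-1} \rVert \le (1 + 2K^3)^2 \cdot 2K^2$, and (i) follows.

For (ii), consider the Hamiltonians
$$
\begin{pmatrix} (1 - t^2)\Sigma & t\mathbf{R} \\ t\mathbf{R}^* & \mathbf{\Delta} \end{pmatrix},
\qquad 0 \le t \le 1.
$$
They all have the Schur complement $\Sigma$, so they are gapped. They connect $\Sigma \oplus \mathbf{\Delta}$ with $H$. The segment from $\Sigma$ to $H_*$ is gapped as well. Finally, $\Delta$ anti-commutes with $\epsilon_U = 1_N \oplus (-1_N)$. Therefore $\sum_g g \cdot (\Delta \cos t + \epsilon_U \sin t)$, for $0 \le t \le \pi/2$, is a gapped homotopy from $\mathbf{\Delta}$ to a constant.
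\end{proof}


\section{Bott generator on a tube}
\label{sec:tube}

We fix $n \ge 1$. In this section, we construct representatives of the Bott generators on the cubes $I^{2n+1}$ and $I^{2n+2}$, and estimate their cost.

\subsection{Nested spheres}

The polynomial
$$
h(t) = 1 - 2(1 - t/3)^{16}
$$
is an increasing homeomorphism from $[0, 3]$ to $I$. Since $(11/12)^{16} < 1/4$ and $(74/75)^{16} \ge 59/75 > 3/4$, we have
\begin{equation} \label{eq:window}
\lvert h(t) \rvert \le \frac{1}{2} \quad \Longrightarrow \quad \frac{1}{25} < t < \frac{1}{4}.
\end{equation}

Consider the binary tree with the nodes $\nu = 1, \ldots, n$, in which the children of $\nu$ are those of $2\nu$ and $2\nu + 1$ that do not exceed $n$. It has at most $\log_2(2n)$ levels. Starting from the leaves, we attach to each node a vector $v_\nu \in I^3$ and the number
$$
s_\nu = h(\lvert v_\nu \rvert^2) \in I.
$$
The first component of $v_\nu$ is $s_{2\nu}$ if $2\nu \le n$, and the third one is $s_{2\nu+1}$ if $2\nu + 1 \le n$. Each remaining component, including the second one, is a new independent variable. There are $3n - (n-1) = 2n+1$ such variables, and we regard them as the coordinates of $x \in I^{2n+1}$. We put
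\begin{align*}
s &= s_1, &
\N &= \{ x \in I^{2n+1} \mid \lvert s(x) \rvert \le 1/2 \}.
\end{align*}

\begin{lem} \label{lem:tube}
On $\N$, we have $1/5 < \lvert v_\nu \rvert < 1/2$ for all $\nu$. In particular, $\N$ is contained in $(-1/2, 1/2)^{2n+1}$. The map
$$
\N \to [-1/2, 1/2] \times (S^2)^n, \qquad
x \mapsto \big( s, (v_\nu/\lvert v_\nu \rvert)_\nu \big)
$$
is a homeomorphism.
\end{lem}

\begin{proof}
If $\lvert s_\nu \rvert \le 1/2$, then $1/5 < \lvert v_\nu \rvert < 1/2$ by \eqref{eq:window}. Hence the children $\mu$ of $\nu$ satisfy $\lvert s_\mu \rvert < 1/2$, and the first claim follows by induction from the root.

The inverse map is constructed by the same induction. A number $s_\nu \in [-1/2, 1/2]$ and a point of $S^2$ determine $v_\nu$ uniquely and continuously. The components of $v_\nu$ then give the coordinates attached to $\nu$, together with the numbers $s_\mu \in [-1/2, 1/2]$ for its children.
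\end{proof}

\begin{lem} \label{lem:cost_of_tube}
Suppose that the components of a map $x : X \to I^{2n+1}$ satisfy $\kappa(x_j) \le K$, where $K \ge 2$. Then every $s_\nu \circ x$, and every component of $v_\nu \circ x$, has $\kappa \le (2n)^8K$.
\end{lem}

\begin{proof}
Suppose that the three components of $v_\nu \circ x$ have $\kappa \le K'$, with $K' \ge 2$. By Lemma \ref{lem:rules}, the function $1 - \lvert v_\nu \rvert^2/3$ has $\kappa \le 6K' + 2 \le 7K'$. Its values lie in $[0, 1]$, so its sixteenth power has $\kappa \le 112K'$. Hence $\kappa(s_\nu \circ x) \le 224K' + 2 \le 2^8K'$. It remains to iterate over the levels of the tree.
\end{proof}

\subsection{Line bundle}

Let $\sigma = (\sigma_1, \sigma_2, \sigma_3)$ be the Pauli matrices, of which $\sigma_2$ is the imaginary one. For $v \in \R^3 \setminus \{ 0 \}$, we have the rank one projection $p(v) = (1 + \sigma \cdot v/\lvert v \rvert)/2$. We define a line bundle on $\N$ by
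$$
L = \bigotimes_{\nu = 1}^n \im \, p(v_\nu) \subset \N \times (\C^2)^{\otimes n}.
$$
Under Lemma \ref{lem:tube}, it is the external product of $n$ Hopf bundles. Hence
\begin{equation} \label{eq:chern}
\int_{(S^2)^n} \ch(L) = \frac{1}{n!} \int_{(S^2)^n} c_1(L)^n = \pm 1.
\end{equation}

We now embed $L$ into a trivial bundle of rank $4n$. Put $M = 2n$. For a unit vector $a \in \C^2$, we define
$$
\psi_a(v) = \frac{p(v)a}{\max\{ 1/M, \lvert p(v)a \rvert \}} \in \im \, p(v).
$$
Its norm is at most $1$, and is equal to $1$ unless $\lvert p(v)a \rvert < 1/M$. For $\theta = 1, \ldots, M$, let $a_\theta = (\cos(\pi\theta/M), \sin(\pi\theta/M))$. Let $J_\nu$ be the complex conjugation on $\C^2$ if $\nu$ has a child, and its composition with $i\sigma_2$ if $\nu$ is a leaf. We define $4n$ sections of $L$ by
\begin{align*}
\omega_\theta &= \bigotimes_\nu \psi_{a_\theta}(v_\nu), &
\omega_{M + \theta} &= \bigotimes_\nu \psi_{J_\nu a_\theta}(v_\nu).
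\end{align*}
Let $\Gamma = (\langle \omega_\alpha, \omega_\beta \rangle)$ be their Gram matrix.

\begin{lem} \label{lem:frame}
On $\N$, we have $n \le \tr \, \Gamma \le 4n$. The matrix $\Pi = \Gamma/\tr \, \Gamma$ is an orthogonal projection of rank one, and its image is isomorphic to $L$.
\end{lem}

\begin{proof}
Fix $v \neq 0$, and suppose that $\lvert p(v)a_\theta \rvert$ and $\lvert p(v)a_{\theta'} \rvert$ are less than $1/M$ for some $\theta \neq \theta'$. In an orthonormal basis adapted to $p(v)$, we find $\lvert \det(a_\theta, a_{\theta'}) \rvert < 2/M$. This is impossible, because the determinant has modulus at least $\sin(\pi/M) \ge 2/M$.

Thus each node makes $\lvert \omega_\theta \rvert < 1$ for at most one $\theta \le M$. At least $M - n = n$ of the sections therefore have norm $1$, which gives the bounds for $\tr \, \Gamma$. The map $\omega : \C^{4n} \to L$ given by the sections is surjective, and $\Gamma = \omega^*\omega$. Hence $\Gamma$ is positive semi-definite of rank one, and $\omega^*$ identifies $L$ with its image.
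\end{proof}

Let $J_0$ be the anti-unitary involution of $\C^{4n}$ which exchanges the basis vectors with the indices $\theta$ and $M + \theta$.

\begin{lem} \label{lem:reality}
If $n = 4m - 1$, then $s(-x) = s(x)$, and $J_0\Pi(x)J_0 = \Pi(-x)$ on $\N$.
\end{lem}

\begin{proof}
Since $n$ is odd, every node has two children or none, and there are $2m$ leaves. By induction from the leaves, every $s_\nu$ is an even function of $x$. Thus $x \mapsto -x$ changes the sign of $v_\nu$ if $\nu$ is a leaf, and changes only the sign of its second component otherwise. In both cases,
$$
J_\nu \, p(v_\nu(x)) \, J_\nu^{-1} = p(v_\nu(-x)),
$$
so that $J_\nu\psi_a(v_\nu(x)) = \psi_{J_\nu a}(v_\nu(-x))$.

We have $J_\nu^2 = -1$ at the leaves and $J_\nu^2 = 1$ elsewhere. Hence the anti-unitary operator $J = \bigotimes J_\nu$ satisfies $J^2 = (-1)^{2m} = 1$. It follows that $J\omega_\theta(x) = \omega_{M+\theta}(-x)$ and $J\omega_{M+\theta}(x) = \omega_\theta(-x)$. Taking inner products, we get $J_0\Gamma(x)J_0 = \Gamma(-x)$.
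\end{proof}

\subsection{The generators}

We fix a Lipschitz map $z : I \to U(1)$ which is equal to $1$ outside $(-1/4, 1/4)$ and has winding number one. For $(t, y) \in I^2$, let $b(t, y)$ be the orthogonal projection onto the line spanned by
$$
\big( t + iy, \ \max\{ 0, 1/4 - \lvert t + iy \rvert \} \big) \in \C^2.
$$
The map $b$ is Lipschitz, satisfies $b(t, -y) = \overline{b(t, y)}$, and is equal to $b_\infty = \mathrm{diag}(1, 0)$ for $\lvert t + iy \rvert \ge 1/4$. The class $[b] - [b_\infty]$ is a Bott generator of the open square.

\begin{dfn}
For $x \in I^{2n+1}$ and $y \in I$, we put $P_\infty = 1_{4n} \otimes b_\infty$ and
\begin{align*}
U(x) &= 1 + \big( z(s(x)) - 1 \big) \Pi(x), \\
P(x, y) &= P_\infty + \Pi(x) \otimes \big( b(s(x), y) - b_\infty \big).
\end{align*}
The second terms are understood to be zero for $x \notin \N$.
\end{dfn}

\begin{prop} \label{prop:generator}
The following hold.
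\begin{itemize}
\item[(a)]
The map $U$ is continuous and unitary, and is equal to $1$ unless all the coordinates lie in $(-1/2, 1/2)$. It represents a generator of $K^{-1}((-1, 1)^{2n+1})$.

\item[(b)]
The map $P$ is a continuous orthogonal projection of rank $4n$, and is equal to $P_\infty$ unless all the coordinates lie in $(-1/2, 1/2)$. The class $[P] - [P_\infty] \in K((-1, 1)^{2n+2})$ has $\int \ch = \pm 1$.

\item[(c)]
If $n = 4m - 1$, then $J_1P(x, y)J_1 = P(-x, -y)$, where $J_1$ is the tensor product of $J_0$ with the complex conjugation on $\C^2$.
\end{itemize}
\end{prop}

\begin{proof}
The second terms in the definition vanish where $\lvert s \rvert \ge 1/4$, so both maps are continuous. The claims about the supports follow from Lemma \ref{lem:tube}. Over $\N$, we have
\begin{align*}
U &= z(s)\Pi + (1 - \Pi), &
P &= \Pi \otimes b(s, y) + (1 - \Pi) \otimes b_\infty.
\end{align*}
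Hence $U$ is unitary, and $P$ is a projection of rank $4n$.

By Lemmas \ref{lem:tube} and \ref{lem:frame}, the class of $U$ is extended from the connected open set $(S^2)^n \times (-1/2, 1/2)$, on which it is the product $[L] \times [z]$. In the same way, $[P] - [P_\infty]$ is the extension of $[L] \times ([b] - [b_\infty])$. The Chern character is multiplicative, so \eqref{eq:chern} shows that both classes have $\int \ch = \pm 1$. This characterizes the generators of the $K$-theory of an open cube. Finally, (c) follows from Lemma \ref{lem:reality}.
\end{proof}

\begin{prop} \label{prop:cost_of_generator}
Suppose that the components of $(x, y) : X \to I^{2n+2}$ have $\kappa \le K$, where $K \ge 2$. Then $U \circ x$, $P \circ (x, y)$ and all their entries have $\kappa_\epsilon \le C(n/\epsilon)^CK$.
\end{prop}

\begin{proof}
We first extend $\Pi$ to the whole cube. Fix a Lipschitz function $\lambda : [0, \infty) \to [0, 1]$ which vanishes on $[0, 1/10]$ and is equal to $1$ on $[1/5, \infty)$. The map $w \mapsto w/\max\{ 1/M, \lvert w \rvert \}$ is $M$-Lipschitz, and $p$ is $C$-Lipschitz on $\{ \lvert v \rvert \ge 1/10 \}$. Hence, for unit vectors $a$ and $a'$, the function
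$$
\gamma_{a, a'}(v) = \lambda(\lvert v \rvert) \langle \psi_a(v), \psi_{a'}(v) \rangle
$$
is $Cn$-Lipschitz on $I^3$, and has modulus at most $1$. By Lemma \ref{lem:tube}, each entry of $\Gamma$ agrees on $\N$ with a product $\prod_\nu \gamma_{a_\nu, a_\nu'}(v_\nu)$. We use these products to extend $\Gamma$ to $I^{2n+1}$. Then we put
\begin{align*}
t &= \frac{\tr \, \Gamma}{4n} \in [0, 1], &
\Pi_{\alpha\beta} &= \frac{1}{n} \cdot \Gamma_{\alpha\beta} \cdot \frac{1}{\max\{ 1, 4t \}}.
\end{align*}
By Lemma \ref{lem:frame}, this extends $\Pi$. The formulas for $U$ and $P$ now hold on the whole cube.

After composition with $(x, y)$, the function $s$ and the components of the $v_\nu$ have $\kappa \le (2n)^8K$ by Lemma \ref{lem:cost_of_tube}. We apply Lemma \ref{lem:approximation} successively to:
\begin{enumerate}
\item
the functions $\gamma_{a, a'}(v_\nu)$, $z(s)$ and the entries of $b(s, y)$, using (c);

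\item
the products $\Gamma_{\alpha\beta}$ and the average $t$, using (a);

\item
the function $1/\max\{ 1, 4t \}$, using (c);

\item
the entries of $\Pi$, $U$ and $P$, using (a), and the matrices themselves, using (b).
\end{enumerate}
The number of these stages is bounded. At each of them, the required precision and the cost change by a factor which is polynomial in $n/\epsilon$. This proves the estimate.
\end{proof}


\section{Nearest-neighbour Hamiltonian}
\label{sec:lattice}

In this section, we transplant the projection $P$ to the torus and prove the main theorem. We then derive the hardness of the Chern number.

\subsection{Projection on the torus}

Let $d = 2n + 2$ with $n \ge 1$. We write $\sin k = (\sin k_1, \ldots, \sin k_d) \in I^d$. For $\varsigma \in \{ \pm 1 \}^d$, we put
$$
O_\varsigma = \{ k \in \T^d \mid \varsigma_j \cos k_j > 1/2 \mbox{ for all } j \}.
$$
Let $w : \T^d \to [0, 1]$ be a continuous function which takes a constant value $w_\varsigma \in \{ 0, 1 \}$ on each $O_\varsigma$. We define
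$$
Q_w(k) = P_\infty + w(k) \big( P(\sin k) - P_\infty \big).
$$

\begin{lem} \label{lem:torus}
The map $Q_w$ is a continuous orthogonal projection of rank $4n$. With a sign independent of $w$, we have
$$
\int_{\T^d} \ch(\im \, Q_w) = \pm \sum_\varsigma w_\varsigma \, \varsigma_1 \cdots \varsigma_d.
$$
Moreover, if $\kappa_\epsilon(w) \le C(\ell/\epsilon)^C$ for some $\ell \ge d$ and all $\epsilon$, then $Q_w$ satisfies a bound of the same form.
\end{lem}

\begin{proof}
If $P(\sin k) \neq P_\infty$, then $\lvert \sin k_j \rvert < 1/2$ for all $j$, so that $k$ lies in some $O_\varsigma$. Hence $Q_w$ is equal to $P(\sin k)$ on those $O_\varsigma$ with $w_\varsigma = 1$, and to $P_\infty$ elsewhere. The map $\sin$ embeds $O_\varsigma$ into $I^d$, with the orientation sign $\varsigma_1 \cdots \varsigma_d$, and its image contains $[-1/2, 1/2]^d$. The formula thus follows from Proposition \ref{prop:generator} (b). Since $\kappa(\sin k_j) \le 2$, the estimate follows from Proposition \ref{prop:cost_of_generator} and Lemma \ref{lem:approximation}.
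\end{proof}

In what follows, $\chi : I \to [0, 1]$ is the function which is $0$ on $[-1, -1/2]$, is $1$ on $[1/2, 1]$, and is affine in between.

\subsection{The main theorem}

\begin{thm} \label{thm:main}
There is a constant $C$ with the following property. For each of the ten symmetry classes, each $d \ge 1$ and each strong generator $\zeta \in \K(\T^d)$, there are a twisted representation $V$, a constant gapped Hamiltonian $H_0$ on $V$, and a nearest-neighbour gapped Hamiltonian $H$ on $V$, such that
\begin{align*}
[V, H_0, H] &= \zeta, &
\dim V &\le Cd^C, &
\lVert H \rVert &\le 1, &
\lVert H^{-1} \rVert &\le Cd^C.
\end{align*}
\end{thm}

\begin{proof}
It is enough to find a representative $\zeta = [V_*, H_{*0}, H_*]$ such that $H_{*0}$ is constant, $H_*^2 = 1$, and both $\dim V_*$ and $\kappa_{1/2}(H_*)$ are at most $Cd^C$. Indeed, Proposition \ref{prop:linearization} then gives a nearest-neighbour Hamiltonian $H$ with
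$$
[V_* \oplus W, H_{*0} \oplus \epsilon_W, H] = \zeta,
$$
and we divide $H$ by its norm.

Write $d = 8m + e$ with $0 \le e \le 7$. For each class and each strong generator $\xi \in \K(\T^e)$, we use (K2) to choose representatives
\begin{align*}
\xi &= [V', \epsilon', \eta'], &
-\xi &= [V'', \epsilon'', \eta''],
\end{align*}
where $\epsilon'$ and $\epsilon''$ are constant, and all four Hamiltonians square to $1$. We also choose trigonometric polynomials $\tilde{\eta}'$ and $\tilde{\eta}''$ within $1/4$ of $\eta'$ and $\eta''$. They have finite cost by Lemma \ref{lem:rules}. Only finitely many choices are made here, so all these dimensions and costs are bounded by an absolute constant. This settles the case $m = 0$.

Suppose that $m \ge 1$, and put $n = 4m - 1$. On $\T^{8m}$, let $Q = Q_w$ with $w(k) = \prod_j \chi(\cos k_j)$. By Lemmas \ref{lem:approximation} and \ref{lem:torus}, we have $\kappa_{1/12}(Q) \le Cd^C$. Since $w$ is even, Proposition \ref{prop:generator} (c) gives $J_1Q(k)J_1 = Q(-k)$. Thus $E = \im \, Q$ is a `Real' bundle of rank $r = 4n$. Since $Q = P_\infty$ outside a compact subset of $\Omega^{8m}$, the class $[E] - r$ is the extension of an element $\beta \in KR(\Omega^{8m})$. Lemma \ref{lem:torus} gives $\int \ch(\beta) = \pm 1$. By (K3), there is a strong generator $\xi \in \K(\T^e)$ such that
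$$
\zeta = ([E] - r) \times \xi.
$$

We put $V_* = (\C^{8n} \otimes V') \oplus (\C^r \otimes V'')$. An element $g$ with $\phi(g) = 1$ acts trivially on the factors $\C^{8n}$ and $\C^r$. An element with $\phi(g) = -1$ acts on them by $J_1$ and by the complex conjugation, respectively. On $\T^d = \T^{8m} \times \T^e$, we define
\begin{align*}
H_{*0} &= (1 \otimes \epsilon') \oplus (1 \otimes \epsilon''), \\
H_* &= \big( Q \otimes \eta' + (1 - Q) \otimes \epsilon' \big) \oplus (1 \otimes \eta'').
\end{align*}
These are Hamiltonians with square $1$. We split the first summand as $(E \otimes V') \oplus (E^\perp \otimes V')$. The two Hamiltonians agree on $E^\perp \otimes V'$, so (K1) gives
$$
[V_*, H_{*0}, H_*] = [E] \times \xi + r \times (-\xi) = \zeta.
$$

It remains to bound the cost. Take $\tilde{Q}$ within $1/12$ of $Q$ such that $\kappa(\tilde{Q}) \le Cd^C$, and put
$$
F = \big( 1 \otimes \epsilon' + \tilde{Q} \otimes (\tilde{\eta}' - \epsilon') \big) \oplus (1 \otimes \tilde{\eta}'').
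$$
Then $\lVert F - H_* \rVert \le \frac{1}{4} + \frac{1}{12} \cdot \frac{9}{4} < \frac{1}{2}$. We write the product term as $(\tilde{Q} \otimes 1)(1 \otimes (\tilde{\eta}' - \epsilon'))$, in which both factors have norm at most $3$. After scaling them, Lemma \ref{lem:rules} gives $\kappa(F) \le Cd^C$.
\end{proof}

\begin{rem} \label{rem:lower_bound}
Let $d$ be even, and let $H$ represent a strong generator in class A. The positive and negative spectral bundles of $H$ have the top Chern class $\pm (d/2 - 1)! \neq 0$. Each of them therefore has rank at least $d/2$. Thus $H$ has at least $d$ bands, whatever its hopping range.
\end{rem}

\subsection{Hardness of the Chern number}

\begin{cor} \label{cor:hardness}
The following problem is $\#\mathrm{P}$-hard. The input is an even number $d$, and the coefficient matrices, with entries in $\Q(i)$, of a nearest-neighbour Hamiltonian $H$ of class A on $\T^d$ which is promised to be gapped. The output is $\int \ch$ of the negative spectral bundle of $H$. The problem remains hard when $\lVert H \rVert \lVert H^{-1} \rVert$ is promised to be polynomially bounded.
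\end{cor}

\begin{proof}
Counting the satisfying assignments of a formula in conjunctive normal form is $\#\mathrm{P}$-hard \cite{V2}. Take such a formula, of length $\ell$, in $q \ge 2$ variables, and put $d = 2q$. To the $j$th variable we assign the function $\chi(\cos k_j)$, and to its negation the function $\chi(-\cos k_j)$. To a clause we assign $1 - \prod (1 - f)$, where $f$ runs over the functions of its literals. Let $w$ be the product of the functions of all the clauses and of the functions
$$
\chi(\cos k_j)\chi(\cos k_{q+j}) + \chi(-\cos k_j)\chi(-\cos k_{q+j}), \qquad 1 \le j \le q.
$$
All the factors have values in $[0, 1]$. We have $w_\varsigma = 1$ if $(\varsigma_1, \ldots, \varsigma_q)$ is a satisfying assignment and $\varsigma_{q+j} = \varsigma_j$ for all $j$. Otherwise $w_\varsigma = 0$. By Lemma \ref{lem:torus}, the number of satisfying assignments is $\lvert \int \ch(\im \, Q_w) \rvert$.

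By Lemmas \ref{lem:approximation} and \ref{lem:torus}, the cost $\kappa_{1/2}(1 - 2Q_w)$ is polynomial in $\ell$. Proposition \ref{prop:linearization} then gives a nearest-neighbour Hamiltonian $H$, with size, norm and inverse gap polynomial in $\ell$, whose negative bundle is stably isomorphic to $\im \, Q_w$.

The construction of $H$ consists of polynomially many explicit operations on block matrices of polynomial size. Its numerical inputs are values of explicit elementary functions at rational points. Hence the coefficients of $H$ can be computed in polynomial time, with a total error less than half of the gap. Such an error does not change the Chern number.
\end{proof}


\section{Pencil on the sphere}
\label{sec:sphere}

This section treats the unit sphere $S^d \subset \R^{d+1}$, with the coordinates $\xi_0, \ldots, \xi_d$, and gives two applications to homogeneous symbols.

\subsection{Affine pencil}

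\begin{thm} \label{thm:sphere}
For each $d \ge 1$, there is an affine matrix function $A$ on $\R^{d+1}$, of size at most $Cd^C$ and invertible on $S^d$, with the following property.
\begin{itemize}
\item[(a)]
If $d$ is odd, then $A|_{S^d}$ generates $\pi_d(GL(\C))$.

\item[(b)]
If $d$ is even, then $A$ is Hermitian, and its negative spectral bundle on $S^d$ generates $\tilde{K}(S^d)$.
\end{itemize}
\end{thm}

\begin{proof}
For $d \le 2$, the Clifford generators suffice. Otherwise we write $d = 2n + 1$ or $d = 2n + 2$, and let $(F, F_\infty)$ be $(U, 1)$ or $(P, P_\infty)$ accordingly.

The polynomial $g(t) = (3t - t^3)/2$ is an increasing homeomorphism of $I$. It satisfies $\lvert g(t) \rvert \ge \lvert t \rvert$ on $I$, and $\lvert g(t) \rvert \ge \frac{11}{8} \lvert t \rvert$ for $\lvert t \rvert \le 1/2$. Let $f$ be its $j$th iterate, where $j$ is the least integer with $(11/8)^j \ge \sqrt{d}$. Then $\lvert f(t) \rvert < 1/2$ implies $\lvert t \rvert < 1/(2\sqrt{d})$. Each application of $g$ multiplies the cost by at most $5$, so that $\kappa(f(\xi_i)) \le Cd^C$ on $X = S^d$. We put
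$$
F^\sharp(\xi) = F_\infty + \chi(\xi_0) \big( F(f(\xi_1), \ldots, f(\xi_d)) - F_\infty \big).
$$
Where the last factor is non-zero, we have $\xi_1^2 + \cdots + \xi_d^2 < 1/4$, and hence $\lvert \xi_0 \rvert > 1/2$. Thus $F^\sharp$ is equal to $F_\infty$ on the lower hemisphere. On the open upper hemisphere, it is the pull-back of $F$ under an open embedding whose image contains $[-1/2, 1/2]^d$. By Proposition \ref{prop:generator}, it represents a generator. By Proposition \ref{prop:cost_of_generator} and Lemma \ref{lem:approximation}, we have $\kappa_{1/4}(F^\sharp) \le Cd^C$.

For even $d$, we apply Proposition \ref{prop:linearization} to $1 - 2F^\sharp$. For odd $d$, we choose a function $\tilde{F}$ within $1/4$ of $F^\sharp$, with a realization $\tilde{F} = BA_1^{-1}B'$ of polynomial cost. It is invertible and homotopic to $F^\sharp$. We put
$$
A = \begin{pmatrix} 0 & B \\ -B' & A_1 \end{pmatrix} \oplus A_1^*.
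$$
The Schur complement of $A_1$ in the first summand is $\tilde{F}$. Hence $A$ is invertible on $S^d$, and its class is $[\tilde{F}] + [A_1] + [A_1^*] = [\tilde{F}]$.
\end{proof}

\subsection{Elliptic system}

\begin{cor} \label{cor:elliptic}
For each $n \ge 1$, there is a second order elliptic system on $\R^{2n}$ with constant coefficients and at most $Cn^C$ equations, whose symbol has degree $\pm 2$ in $\pi_{2n-1}(GL(\C))$.
\end{cor}

\begin{proof}
Put $d = 2n - 1$, and let $A_* + \sum \xi_jA_j$ be the pencil in Theorem \ref{thm:sphere} (a). The quadratic map
$$
q(\xi) = (2\xi_0^2 - \lvert \xi \rvert^2, \ 2\xi_0\xi_1, \ \ldots, \ 2\xi_0\xi_d)
$$
satisfies $\lvert q(\xi) \rvert = \lvert \xi \rvert^2$. On $S^d$, it is the composition of the double covering of $\R P^d$ with the collapse of $\R P^{d-1}$ to a point. Since $d$ is odd, its degree is $\pm 2$. Hence $\lvert \xi \rvert^2A_* + \sum q_j(\xi)A_j$ is a symbol as required.
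\end{proof}

\begin{rem}
The order and the degree in Corollary \ref{cor:elliptic} cannot be improved. A symbol of odd order and size $N$ trivializes the sum of $N$ copies of the complexified tautological line bundle on $\R P^{2n-1}$, which forces $2^{n-1}$ to divide $N$. A symbol of even order factors through $\R P^{2n-1}$. Its degree is then even, because $K^{-1}(\R P^{2n-1})$ is generated by the class of the top cell.
\end{rem}

\subsection{Linear band crossing}

\begin{cor} \label{cor:crossing}
For even $d$, there are Hermitian matrices $H_0, \ldots, H_d$ of size at most $Cd^C$ such that $1$ is not an eigenvalue of $\sum \xi_jH_j$ for any $\xi \in S^d$, and the spectral bundle of the eigenvalues below $1$ generates $\tilde{K}(S^d)$.
\end{cor}

\begin{proof}
Write the pencil in Theorem \ref{thm:sphere} (b) as $A_* + A'(\xi)$, with $A'$ linear. Choose $\lambda > 0$ such that $A_* + \lambda^2$ is positive, and let $B$ be its positive square root. Regarding $\xi$ as a column vector, we put
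$$
H(\xi) = \begin{pmatrix} A'(\xi)/\lambda & \xi^T \otimes B \\ \xi \otimes B & 0 \end{pmatrix}.
$$
For $\lvert \xi \rvert = 1$, the Schur complement of the block $-\lambda$ in $H(\xi) - \lambda$ is
$$
A'(\xi)/\lambda - \lambda + B^2/\lambda = (A_* + A'(\xi))/\lambda.
$$
Hence $H(\xi) - \lambda$ is invertible, and its negative bundle is stably isomorphic to that of the pencil. The linear map $H(\xi)/\lambda$ has the required properties.
\end{proof}

If the eigenvalue to be avoided is $0$ instead of $1$, then the size must be divisible by $2^{d/2}$ \cite{A-L-P}.


\appendix

\section{Approximation of Lipschitz functions}
\label{sec:bernstein}

We prove here Lemma \ref{lem:approximation} (c), by writing a Bernstein polynomial as a product of contractions.

\begin{proof}[Proof of Lemma \ref{lem:approximation} (c)]
Let $K > \max_i \kappa_{\epsilon/(8\Lambda)}(f_i)$. We take approximations of the $f_i$ of cost at most $K$, pass to their real parts, and rescale them as in the proof of (a). This gives functions $y_i : X \to I$ such that $\lvert y_i - f_i \rvert \le \epsilon/(4\Lambda)$ and $\kappa(y_i) \le 2K$. Since $r \le 3$, we have
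$$
\lvert g(y_1, \ldots, y_r) - g(f_1, \ldots, f_r) \rvert \le \epsilon/2.
$$

Put $q = \lceil 12\Lambda^2/\epsilon^2 \rceil$ and $t_i = (1 + y_i)/2$. Let $S_1, \ldots, S_r$ be independent binomial random variables with the parameters $(q, t_i)$, and define
$$
\tilde{g} = \mathbb{E} \, g(2S_1/q - 1, \ldots, 2S_r/q - 1).
$$
The variable $2S_i/q - 1$ has mean $y_i$ and variance at most $1/q$. Hence
$$
\lvert \tilde{g} - g(y_1, \ldots, y_r) \rvert \le \Lambda\sqrt{3/q} \le \epsilon/2.
$$

It remains to estimate $\kappa(\tilde{g})$. Let $Z$ be the shift on $\C^{q+1}$, given by $Ze_j = e_{j+1}$ for $0 \le j < q$ and $Ze_q = 0$. Let $Z_i$ be its action on the $i$th factor of $(\C^{q+1})^{\otimes r}$, a space of dimension $w = (q+1)^r$. We put
$$
T_i = (1 - t_i) + t_iZ_i = \frac{1 + Z_i}{2} + y_i \frac{Z_i - 1}{2}.
$$
Then $\lVert T_i \rVert \le 1$, and Lemma \ref{lem:rules} gives $\kappa(T_i) \le 4wK$. By the binomial theorem,
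$$
\tilde{g} = a \, T_1^q \cdots T_r^q \, e_0^{\otimes r},
$$
where $a$ is the row vector of the values of $g$ at the grid points. Since $\lVert a \rVert \le \sqrt{w}$, Lemma \ref{lem:rules} (c) and (d) give
$$
\kappa(\tilde{g}) \le \sqrt{w} \cdot rq \cdot 4wK \le Cq^{11/2}K \le C(\Lambda/\epsilon)^{11}K,
$$
as required.
\end{proof}


\end{document}
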